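\documentclass[a4paper,oneside]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}_d}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\conv}{\rightsquigarrow}

\begin{document}

\title{{\bf The closure problem for a class of kinetic models of polymers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
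The existence of exact macroscopic closures is decided for bead-spring molecules with regular pair potentials and constant mobility. It is proved that the stress can be computed from finitely many state variables if and only if all the potentials are quadratic. In every other case, including FENE dumbbells and chains, closures with a given number of variables cannot go below a positive error, however the variables are chosen. For finitely extensible molecules, integral constitutive equations of any finite order are excluded as well. The non-existence of finite dimensional closures is also established for the Doi model of rigid rods.
\end{abstract}

\section{Introduction}

In the kinetic theory of polymeric fluids the stress is an average over the configurations of a molecule, whose distribution solves a Fokker--Planck equation driven by the velocity gradient $\kappa(t)$ (see \cite{Bird,DoiEdwards}). Since this equation has to be solved along every particle path, one usually tries to replace it by a system
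\begin{equation}\label{closure}
\dot z=F(t,z,\kappa),\qquad \tau=G(t,z,\kappa),\qquad z\in\R^N,
\end{equation}
giving the stress $\tau$ in terms of finitely many state variables. Such a system is called a \emph{closure}, and it is \emph{exact} if it reproduces the kinetic stress for every choice of $\kappa(t)$. For Hookean springs the second moments provide an exact closure, the Oldroyd-B model. We refer to \cite{DebiecSuli} for a rigorous treatment of the coupled flow problem and to \cite{Lasser} for a derivation based on the invariant manifold of Gaussian densities.

For more realistic molecules one works with approximations. For the finitely extensible non-linear elastic (FENE) springs of Warner \cite{Warner}, the classical closure of Peterlin has been followed by many others (see, e.g., \cite{Feng,Herrchen,Lielens,Samaey,YuDuLiu}). The situation is similar for excluded volume forces \cite{Prakash} and for rigid rods \cite{DoiEdwards,HinchLeal}; a survey is given in \cite{Ottinger}. It is commonly accepted that these models have no exact closure, because the equations for the moments form an infinite hierarchy.

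This argument, however, says nothing about non-linear relations among the moments, or about state variables which are not moments. Indeed, rods without Brownian motion also lead to an infinite hierarchy, and nevertheless they have an exact closure \cite{Montgomery}. Barrett and S\"uli \cite{BarrettSuli} accordingly state only that the FENE model is not known to have an exact macroscopic closure. An obstruction concerning spatially averaged moments appears in \cite{Peng}, but we know of no earlier result excluding arbitrary state variables, nor of a characterization of the molecules which admit a closure.\\

In this paper we solve the problem for molecules with any number of beads and any connectivity, assuming a constant mobility matrix and mild conditions on the pair potentials. We prove that \emph{an exact closure exists if and only if every pair potential is quadratic} (Theorem \ref{theorem_main}). The negative part of this statement holds in a strong form. The state may be any continuous function of the past flow, the molecule starts from equilibrium, only the shear stress has to be predicted, and the flows may be arbitrarily weak and short. Even so, for each $N$ the error of the closures with $N$ variables is bounded away from zero.

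We add two further results. The first concerns the other classical type of macroscopic model, in which the stress is an integral over the history of the deformation. We prove that a finitely extensible molecule obeys no equation of K-BKZ type and no multiple integral equation of finite order (Theorem \ref{theorem_integral}). The second is that the Doi model of rods, with or without the Maier--Saupe potential, has no finite dimensional closure (Theorem \ref{theorem_rods}). We do not treat configuration dependent hydrodynamic interaction or potentials which are singular at zero distance, and we do not estimate the size of the minimal error.\\

We regard the kinetic equation as a control system with input $\kappa$ and output $\tau$. A closure bounds the rank of the map from past inputs to future outputs. Conditions of this kind are classical in realization theory \cite{Fliess,Jakubczyk}, and we obtain ours from the Borsuk--Ulam theorem, as is done for non-linear widths in \cite{DeVore}. For evolution PDEs with arbitrary time dependent coefficients, a related condition for finite dimensional invariant manifolds is given in \cite{DeVecchi}, where first order terms are handled through their characteristic flows. Here the characteristic flow is the deformation gradient.

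At equilibrium the rank condition implies that the forces grow at most linearly, which already excludes FENE springs. In the remaining cases we extend the condition to strong flows by analyticity and take limits of fast flows, a standard device of geometric control theory \cite{Agrachev,Jurdjevic}. The main point is that fast flows can convolve the distribution with a Gaussian of any spatial covariance. Convolutions applied in the future separate the Fourier modes of the distribution, while a very wide convolution applied in the past decouples the pairs of beads. We are left with a bounded function whose linear deformations span a finite dimensional space, and such a function is constant.\\

Section \ref{section_prel} describes the models and Section \ref{section_rank} contains the rank condition. Finitely extensible molecules are treated in Section \ref{section_fene}, the classification is completed in Section \ref{section_class}, and rods are considered in Section \ref{section_rods}. Section \ref{section_examples} applies the results to the standard force laws, and the Appendix contains the proofs of some basic properties of the models.

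\section{Preliminaries}\label{section_prel}

In this section we fix the class of bead-spring models and the notation. Throughout the paper $d\ge2$, $\SL$ is the real special linear group and $\sld$ is the space of traceless matrices. The letter $C$ denotes constants which may change from line to line.

Consider $K+1$ beads in $\R^d$ and arrange $K$ independent connector vectors as the columns of a matrix. Multiplying on the right by the inverse square root of the $K\times K$ mobility matrix, assumed constant and positive definite, we obtain a variable $q\in\R^{d\times K}$ which solves
\begin{equation}\label{sde}
dq_t=\big(\kappa(t)q_t-\nabla U(q_t)\big)dt+\sqrt2\,dW_t,\qquad U(q)=\sum_{l=1}^J U_l(qv_l).
\end{equation}
Here $W$ is a standard Brownian motion in $\R^{d\times K}$, $\kappa$ is continuous with values in $\sld$, and $qv_l$ is proportional to the vector joining the $l$-th pair of interacting beads. The $v_l\in\R^K$ are \emph{pairwise non-parallel unit vectors}, and nothing else about the architecture of the molecule will be used. We assume the following.
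\begin{itemize}
\item[(H1)] $U_l$ is a radial $C^2$ function on the ball $|x|<\rho_l\le\infty$, and it tends to $+\infty$ at the boundary if $\rho_l<\infty$. The continuous radial function $w_l$ defined by $\nabla U_l(x)=w_l(x)x$ is bounded from below.
\item[(H2)] The measure $e^{-U}dq$ on $\Dc=\{q:|qv_l|<\rho_l\text{ for all }l\}$ can be normalized to a probability measure $M$, and $\int\big(e^{\delta|q|^2}+(1+|q|^2)|\nabla U|^2\big)dM<\infty$ for some $\delta>0$.
\end{itemize}
Unless otherwise stated $q_0$ has law $M$, and $\E^\kappa$ is the expectation under the flow $\kappa$. We say that the molecule is \emph{finitely extensible} if $\Dc$ is bounded, and that it has \emph{bounded stiffness} if $\rho_l=\infty$ and $w_l$ is bounded for every $l$. It is \emph{Hookean} if all the $w_l$ are constant.

The stress is given by the Kramers formula $\tau(t)=\E^\kappa\sum_l q_tv_l\otimes\nabla U_l(q_tv_l)-KI$. Let $A$ be the matrix with $A_{12}=A_{21}=1/2$ and all other entries zero, and put
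$$Q(q)=\tfrac12\,q\cdot Aq,\qquad s_l(x)=x_1x_2w_l(x),\qquad \sigma(q)=Aq\cdot\nabla U(q)=\sum_ls_l(qv_l).$$
The shear stress is then $\tau_{12}(t)=\E^\kappa\sigma(q_t)$. We write $P_t$ for the transition semigroup with $\kappa=0$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(M)$. The norm $\|\kappa\|$ is the supremum norm, and a function of $\kappa$ is called \emph{analytic} if its restrictions to finite dimensional subspaces are real analytic. The following facts are proved in the Appendix.

\begin{proposition}\label{proposition_basic}
Fix $T>0$ and consider flows on $[0,2T]$.
\begin{enumerate}
\item[(i)] For $\kappa=0$ the solution stays in $\Dc$ and is stationary. Moreover $P_t=e^{tL}$, where $L\le0$ is self-adjoint in $L^2(M)$ and its kernel consists of the constants. We have
\begin{equation}\label{dynkin}
Q-P_tQ=\int_0^tP_s\sigma\,ds,
\end{equation}
and $|P_tQ(q)|\le C(1+|q|^2)$ almost everywhere for each $t\le1$.
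\item[(ii)] If $\|\kappa\|$ is small, $\E^\kappa f(q_t)$ is defined for all $f\in L^2(M)$, and it is analytic near $\kappa=0$. For $\eta\in C_c^\infty((0,T))$ and $t\ge T$,
\begin{equation}\label{response}
\frac{d}{da}\Big|_{a=0}\E^{a\eta A}f(q_t)=\int\eta(s)\langle\sigma,P_{t-s}f\rangle\,ds.
\end{equation}
\item[(iii)] If the molecule is finitely extensible, then for every $\kappa$ the law of $q_t$ has a density in $L^2(M)$, and $\tau_{12}(t)$ is everywhere analytic in $\kappa$.
\item[(iv)] If the molecule has bounded stiffness, then $\tau_{12}(t)$ is everywhere analytic in $\kappa$ and continuous in the supremum norm. The paths depend continuously on $q_0$, and
\begin{equation}\label{gronwall}
\sup_{t\le2T}|q_t|\le C\Big(|q_0|+\sup_{t\le 2T}|W_t|\Big),
\end{equation}
with $C$ uniform on bounded sets of flows.
\end{enumerate}
\end{proposition}

We often work in the frame which deforms with the fluid. If $g(t)\in\SL$ solves $\dot g=\kappa g$, then $y_t=g(t)^{-1}q_t$ satisfies
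\begin{equation}\label{frame}
dy_t=-V_{g(t)}(y_t)\,dt+\sqrt2\,g(t)^{-1}dW_t,\qquad V_g(y)=\sum_lw_l(gyv_l)\,yv_lv_l^{\top}.
\end{equation}
For constant $g$ we denote the generator of \eqref{frame} by $L_g$. Since the forces are central, $g$ enters $V_g$ only through the arguments of the functions $w_l$. Hence, in the case of bounded stiffness,
\begin{equation}\label{uniform}
|V_g(y)|\le C|y|\qquad\text{with $C$ independent of $g$.}
\end{equation}

\section{Closures and rank conditions}\label{section_rank}

In this section we introduce a notion of closure more general than \eqref{closure} and derive a necessary condition for its existence. The discussion applies to any \emph{response} $Y[\kappa](t)$ with values in a finite dimensional space. For bead-spring molecules we always take $Y=\tau_{12}$.

\subsection{Reduced models}

Fix $T>0$. The spaces of past and future flows are
$$\Kc_-=C_c^\infty((0,T);\sld),\qquad \Kc_+=C_c^\infty((T,2T);\sld).$$
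We denote by $\Kc_\pm^\varepsilon$ their subsets $\|\kappa\|<\varepsilon$, where $\varepsilon>0$ is small enough for the response to be defined.

\begin{definition}
A \emph{reduced model of order $N$} consists of a map $z:\Kc_-^\varepsilon\to\R^N$, continuous on finite dimensional subspaces, and of an arbitrary function $\Phi$. Its \emph{error} is
$$\sup\Big\{\big|Y[\kappa_-+\kappa_+](t)-\Phi(z(\kappa_-),\kappa_+,t)\big|\;:\;\kappa_\pm\in\Kc_\pm^\varepsilon,\ T<t<2T\Big\}.$$
The infimum of the errors of all reduced models of order $N$ is denoted by $\err_N(T,\varepsilon)$.
\end{definition}

\begin{remark}\label{remark_ode}
A system \eqref{closure} with continuous $F$, unique solutions and a given initial value defines a reduced model, with $z(\kappa_-)=z(T)$. The functions $F$ and $G$ may also depend on derivatives of $\kappa$. A local closure in PDE form, with or without spatial diffusion, becomes such a system for the velocity fields $\kappa(t)x$ and spatially constant states. Therefore an exact closure of any of these types gives $\err_N(T,\varepsilon)=0$.
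\end{remark}

\subsection{A necessary condition}

A \emph{test} is a function $\zeta(\kappa_-)=Y^i[\kappa_-+\kappa_+](t)$, determined by a future flow $\kappa_+\in\Kc_+$, a time $t\in(T,2T)$ and a component $Y^i$ of the response.

\begin{lemma}\label{lemma_rank}
Suppose that $\err_N(T,\varepsilon)=0$. Let $\kappa_-\in\Kc_-^\varepsilon$ and $\eta_0,\dots,\eta_N\in\Kc_-$, and let $\zeta_0,\dots,\zeta_N$ be tests with future flows in $\Kc_+^\varepsilon$. If the map $Z(a)=\big(\zeta_j(\kappa_-+\sum_ia_i\eta_i)\big)_{j}$ is differentiable at $a=0$, then
\begin{equation}\label{rank}
\det\big(\partial_{\eta_i}\zeta_j(\kappa_-)\big)_{i,j=0,\dots,N}=0.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise there are a small sphere centered at the origin of $\R^{N+1}$ and a number $\delta>0$ such that $\max_j|Z_j(a)-Z_j(-a)|\ge2\delta$ on the sphere. Given a reduced model of order $N$, the Borsuk--Ulam theorem provides two antipodal points of the sphere whose flows have the same state $z$. The model makes the same predictions for both, so its error is at least $\delta$. Since $\delta$ does not depend on the model, $\err_N(T,\varepsilon)\ge\delta$.
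\end{proof}

\begin{corollary}\label{corollary_rank}
Suppose that $\err_N(T,\varepsilon)=0$ and that the response is defined and analytic for all flows. Then \eqref{rank} holds for all $\kappa_-,\eta_i\in\Kc_-$ and all tests.
\end{corollary}
\begin{proof}
Multiply $\kappa_-$ and the $N+1$ future flows by a real parameter. The determinant is analytic in this parameter and vanishes when it is small.
\end{proof}

\section{Finitely extensible molecules}\label{section_fene}

In this section we show that finite extensibility is incompatible with both classical types of constitutive equation.

\subsection{Closures with finitely many variables}

The following theorem holds for every molecule satisfying (H1) and (H2), and it is also the first step of the classification.

\begin{theorem}\label{theorem_stiffness}
If $\err_N(T,\varepsilon)=0$ for some $N,T,\varepsilon$, then the molecule has bounded stiffness. In particular it is not finitely extensible.
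\end{theorem}
\begin{proof}
By the spectral theorem $\langle\sigma,P_t\sigma\rangle=\int e^{-\lambda t}d\mu(\lambda)$ for a positive measure $\mu$. Choose distinct $h_0,\dots,h_N\in(0,T)$. We apply Lemma \ref{lemma_rank} with zero past and future flows, times $T+h_j$ and directions $\eta_iA$, and we let $\eta_i$ tend to the Dirac mass at $T-h_i$. By \eqref{response} the Gram matrix $\big(\int e^{-\lambda h_i}e^{-\lambda h_j}d\mu\big)$ is singular. Hence a non-trivial combination of the $N+1$ exponentials $e^{-\lambda h_i}$ vanishes on the support of $\mu$, which therefore has at most $N$ points $\lambda_j$.

It follows that $\sigma=\sum_j\sigma_j$ with $P_t\sigma_j=e^{-\lambda_jt}\sigma_j$, and \eqref{dynkin} becomes
$$Q-P_tQ=\sum_j\Big(\int_0^te^{-\lambda_js}ds\Big)\sigma_j.$$
The coefficients are linearly independent functions of $t\in[0,1]$. Evaluating at suitable times and solving the resulting linear system, we write each $\sigma_j$ as a finite combination of functions $Q-P_tQ$ with $t\le1$. By Proposition \ref{proposition_basic}(i) and the continuity of $\sigma$,
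\begin{equation}\label{sigma_bound}
|\sigma(q)|\le C(1+|q|^2)\qquad\text{for all }q\in\Dc.
\end{equation}

Fix $l$, let $n=2^{-1/2}(1,1,0,\dots,0)^\top$ and consider the half-line $q(r)=r\,nv_l^\top$. On it all the vectors $qv_{l'}$ are parallel to $n$, so that
$$2\sigma(q(r))=r^2\sum_{l'}(v_l\cdot v_{l'})^2w_{l'}(q(r)v_{l'})=r\frac{d}{dr}U(q(r)).$$
If $\rho_l<\infty$, the half-line reaches $\partial\Dc$ at a finite value of $r$. There $U\to+\infty$ by (H1), in contradiction with \eqref{sigma_bound}. Thus all the $\rho_l$ are infinite. Since every $w_{l'}$ is bounded from below, the same identity gives $r^2w_l(rn)\le C(1+r^2)$, and $w_l$ is bounded.
\end{proof}

\subsection{Integral constitutive equations}

Let $g$ be the deformation gradient, with $\dot g=\kappa g$ and $g(0)=I$. An \emph{integral constitutive equation of order $m$} is a formula
\begin{equation}\label{integral}
\tau_{12}(t)=\sum_{j=0}^m\int_{[0,t]^j}\Phi_j\big(t,g(t);s_1,g(s_1),\kappa(s_1);\dots;s_j,g(s_j),\kappa(s_j)\big)\,ds_1\cdots ds_j,
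\end{equation}
where the kernels are only required to give absolutely convergent integrals. The K-BKZ equation \cite{BKZ} has order one, the term $j=0$ accounting for the rest history before time zero. Truncated Green--Rivlin expansions \cite{GreenRivlin} are also of this form. In general these models have no finite dimensional state, so Theorem \ref{theorem_stiffness} does not apply to them.

\begin{theorem}\label{theorem_integral}
For a finitely extensible molecule there are no $m,T,\varepsilon$ such that a formula \eqref{integral} holds for all $\kappa\in\Kc_-^\varepsilon$ and $t\in(T,2T)$.
\end{theorem}
\begin{proof}
By \eqref{dynkin} we have $\sigma=-LQ$. As $Q$ is not constant, $\langle\sigma,P_tQ\rangle>0$. Hence \eqref{response} gives a flow $\kappa_0$ supported in $(0,T/2)$ such that $c=\E^{\kappa_0}Q(q_T)\ne0$.

Let $\theta<T/2$ and let $\kappa_1,\dots,\kappa_{m+1}\in\Kc_-$ be diagonal flows with zero time integral, supported in disjoint subintervals of $(T-\theta,T)$. For $B\subset\{1,\dots,m+1\}$ put $\kappa_B=\kappa_0+\sum_{i\in B}\kappa_i$. For every real $a$ and $i\ge1$ the flow $a\kappa_i$ produces no net deformation. So, under the flow $a\kappa_B$, the pair $(g(s),\kappa(s))$ is affected by whether $i\in B$ only if $s$ belongs to the $i$-th subinterval. Any $j\le m$ times miss one of the $m+1$ subintervals. If \eqref{integral} holds, we therefore have
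$$\sum_B(-1)^{|B|}\,\E^{a\kappa_B}\sigma(q_t)=0,\qquad T<t<2T,$$
for small $a$, and then for $a=1$ by analyticity.

Let $f\in L^2(M)$ be the alternating sum of the densities of $q_T$ under the flows $\kappa_B$. We have shown that $\langle f,P_t\sigma\rangle=0$ for $0<t<T$, and this extends to all $t>0$ by analyticity in $t$. By \eqref{dynkin}, $\langle f,Q\rangle=\langle f,P_tQ\rangle$, which tends to $\langle f,1\rangle\langle1,Q\rangle=0$ as $t\to\infty$. Thus
\begin{equation}\label{alternating}
c+\sum_{B\ne\emptyset}(-1)^{|B|}\,\E^{\kappa_B}Q(q_T)=0.
\end{equation}

We now choose the $\kappa_i$ so that any one of them makes the molecule collapse. Let $\gamma(t)$ be the diagonal deformation accumulated from time $T-\theta$, and put $y=\gamma^{-1}q$, so that $y_T=q_T$. Given $\lambda>1$, we require that under each $\kappa_i$ all the entries $\gamma_\alpha$ stay in $[\lambda^{-1},\lambda]$, and that each of them takes the value $\lambda$ at some time. This is achieved by $d$ successive planar extensions, each followed by its inverse, and it can be done for any $\theta$.

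Let $B\ne\emptyset$. At a time when $\gamma_\alpha=\lambda$, the row $y^\alpha$ of $y$ satisfies $|y^\alpha|\le D/\lambda$, where $D=\sup_\Dc|q|$. By \eqref{frame} and (H1), the drift of $|y^\alpha|^2$ is
$$-2\sum_lw_l(qv_l)(y^\alpha\cdot v_l)^2+2K\gamma_\alpha^{-2}\le C|y^\alpha|^2+2K\lambda^2,$$
where $C$ does not depend on $\lambda$ or $\theta$. Gronwall's lemma gives
$$\E^{\kappa_B}|q_T|^2\le d\,e^{C\theta}\big(D^2\lambda^{-2}+2K\lambda^2\theta\big).$$
Taking first $\lambda$ large and then $\theta$ small, we contradict \eqref{alternating}.
\end{proof}

\section{Classifying the molecules with a closure}\label{section_class}

In this section we complete the classification. Until the statement of Theorem \ref{theorem_main} the molecule is assumed to have bounded stiffness.

\subsection{Fast flows}

Let $\mathcal{C}$ be the space of continuous functions on $\R^{d\times K}$ with at most quadratic growth. We write $f_n\conv f$ if $f_n\to f$ locally uniformly and $|f_n(q)|\le C(1+|q|^2)$ with $C$ independent of $n$. For operators on $\mathcal{C}$, we write $H_n\conv H$ if $f_n\conv f$ implies $H_nf_n\conv Hf$. This convergence is preserved by composition. By Proposition \ref{proposition_basic}(iv) and dominated convergence, the transition operators of \eqref{sde} act on $\mathcal{C}$, and $P_{t_n}\conv P_t$ when $t_n\to t$.

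Let $\Xi$ be a $d\times K$ matrix of independent standard Gaussian variables, independent of $q_0$. For $h\in\SL$ and a positive semidefinite $d\times d$ matrix $\Gamma$ we define
$$H_{h,\Gamma}f(q)=\E f\big(h(q+\Gamma^{1/2}\Xi)\big).$$

\begin{lemma}\label{lemma_fast}
There are times $\theta_n\to0$ and flows $\kappa_n\in C_c^\infty((0,\theta_n);\sld)$ whose transition operators $H_n$ from time $0$ to time $\theta_n$ satisfy $H_n\conv H_{h,\Gamma}$.
\end{lemma}
\begin{proof}
Write $\Gamma=\sum_\alpha c_\alpha u_\alpha u_\alpha^\top$ with orthonormal $u_\alpha$ and $c_\alpha\ge0$. Let $g_{\alpha,n}\in\SL$ act as $n^{-1}$ on $u_\alpha$ and as $n^{1/(d-1)}$ on $u_\alpha^\perp$. Take a smooth path $g_n:[0,\theta_n]\to\SL$, equal to $I$ near $0$ and to $h$ near $\theta_n$, which rests at each $g_{\alpha,n}$ for a time $c_\alpha/(2n^2)$. If the remaining parts of the path are run fast enough, then
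$$\theta_n\to0,\qquad \Gamma_n=2\int_0^{\theta_n}g_n^{-1}g_n^{-\top}dt\to\Gamma.$$
Put $\kappa_n=\dot g_ng_n^{-1}$. The noise $X_t=\sqrt2\int_0^tg_n^{-1}dW$ in \eqref{frame} is a Gaussian martingale, and $X_{\theta_n}$ has the law of $\Gamma_n^{1/2}\Xi$. By Doob's inequality each moment of $\sup_t|X_t|$ is bounded uniformly in $n$. By \eqref{uniform} and Gronwall's lemma,
$$|y_{\theta_n}-y_0-X_{\theta_n}|\le C\theta_n\Big(|y_0|+\sup_t|X_t|\Big).$$
Consequently, if the initial points converge to $q$, the variables $q_{\theta_n}=hy_{\theta_n}$ converge in law to $h(q+\Gamma^{1/2}\Xi)$. Their fourth moments are at most $C(1+|y_0|^4)$, and the statement follows by uniform integrability.
\end{proof}

For $R>0$ we put $\xi_R=q_0+R\,\Xi$. The next proposition transfers the rank condition to the operators $L_g$.

\begin{proposition}\label{proposition_generators}
Suppose that $\err_N(T,\varepsilon)=0$. For all $g_0,\dots,g_N\in\SL$ and $R>0$ there is a unit vector $c\in\R^{N+1}$ such that the functional
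\begin{equation}\label{nu}
\nu(f)=\sum_{i=0}^Nc_i\,\E\,(L_{g_i}f)(\xi_R)
\end{equation}
vanishes on $H_{h,\Gamma}\sigma$ for every $h\in\SL$ and every positive definite $\Gamma$.
\end{proposition}
\begin{proof}
It suffices to prove that, for any $N+1$ functions $f_j=H_{h_j,\Gamma_j}\sigma$ of this kind, the matrix $\Lambda_{ji}=\E(L_{g_i}f_j)(\xi_R)$ is singular. For $a\in[0,\infty)^{N+1}$ define
\begin{equation}\label{composition}
Z_j(a)=\int H_{g_0,R^2I}\,P_{a_0}\,H_{g_1g_0^{-1},0}\,P_{a_1}\cdots H_{g_Ng_{N-1}^{-1},0}\,P_{a_N}\,H_{g_N^{-1},0}\,f_j\;dM.
\end{equation}
This is the expectation of $f_j$ at the end of a continuous process which starts from $\xi_R$ and follows, in turn, each generator $L_{g_i}$ for a time $a_i$. Since $\Gamma_j$ is positive definite, $f_j$ is smooth with derivatives of polynomial growth. It\^o's formula therefore gives $Z(a)=Z(0)+\Lambda a+o(|a|)$.

Suppose that $\Lambda$ is invertible, and let $\mathcal{B}$ be the closed ball with center $a^*=(2\delta,\dots,2\delta)$ and radius $\delta$. For small $\delta$ we have on $\mathcal{B}$ both $\sum_ia_i<T/2$ and
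\begin{equation}\label{brouwer}
\big|\Lambda^{-1}(Z(a)-Z_*)-a\big|<\delta/2,\qquad\text{where }Z_*=Z(0).
\end{equation}

We approximate $Z$ by means of actual flows. Replace each operator $H$ displayed in \eqref{composition} by the $n$-th flow of Lemma \ref{lemma_fast}, and each $P_{a_i}$ by a rest of length $a_i$. Add an initial rest, which preserves $M$, so that the total duration is $T$. For large $n$ we obtain flows $\kappa^n_a\in\Kc_-$, which depend continuously on $a\in\mathcal{B}$ in the supremum norm. Let $\zeta_j^n$ be the test which applies the $n$-th flow for $H_{h_j,\Gamma_j}$ from time $T$ and then measures $\tau_{12}$.

If $a^n\to a$, then $\zeta_j^n(\kappa^n_{a^n})\to Z_j(a)$, so the convergence is uniform on $\mathcal{B}$. Fix $n$ such that \eqref{brouwer} holds with $Z(a)$ replaced by $\zeta^n(\kappa_a^n)$, where $\zeta^n=(\zeta^n_j)_j$. By a partition of unity we approximate $a\mapsto\kappa^n_a$ uniformly by a continuous map $a\mapsto\tilde\kappa_a$ with values in a finite dimensional subspace $\mathcal{V}\subset\Kc_-$. Since $\zeta^n$ is continuous and $\mathcal{B}$ is compact, we can arrange that \eqref{brouwer} holds for $\tilde Z(a)=\zeta^n(\tilde\kappa_a)$.

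For $|u-a^*|\le\delta/2$ the map $a\mapsto u+a-\Lambda^{-1}(\tilde Z(a)-Z_*)$ sends $\mathcal{B}$ into itself. By Brouwer's theorem it has a fixed point, at which $\tilde Z(a)=Z_*+\Lambda u$. Hence $\zeta^n(\mathcal{V})$ has interior points in $\R^{N+1}$. On the other hand, by Corollary \ref{corollary_rank} the analytic map $\zeta^n|_{\mathcal{V}}$ has rank at most $N$ everywhere. This contradicts Sard's theorem.
\end{proof}

\subsection{From the stress to the pair potentials}

For a function $f$ on $\R^d$ we put $f^l(q)=f(qv_l)$. We also introduce the subspace
$$\mathcal{N}=\Big\{b\in\R^J:\ \sum_lb_lw_l\text{ is constant on }\R^d\Big\}.$$
The molecule is Hookean exactly when $\mathcal{N}=\R^J$.

\begin{lemma}\label{lemma_fourier}
Let $\nu$ be a functional of the form \eqref{nu} which vanishes on $H_{h,\Gamma}\sigma$ for all $h\in\SL$ and all positive definite $\Gamma$. If $b$ is orthogonal to $\mathcal{N}$, then $\sum_lb_l\,\nu(f^l)=0$ for every $f\in C_c^\infty(\R^d)$.
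\end{lemma}
\begin{proof}
For $k\in\R^d$ let $\phi_l(k)$ be the value of $\nu$ on the function $q\mapsto e^{ik\cdot qv_l}$. Since $\xi_R$ has moments of all orders, $\phi_l$ is smooth and its derivatives grow at most polynomially. The law of $\xi_R$ and the operators $L_g$ are invariant under $q\mapsto-q$, so $\phi_l$ is even and real.

As $|v_l|=1$, the vector $\Xi v_l$ is standard Gaussian. Thus $H_{h,\Gamma}\sigma=\sum_l\big((s_l\circ h)*\gamma_\Gamma\big)^l$, where $\gamma_\Gamma$ is the centered Gaussian density with covariance $\Gamma$. By Fourier inversion the hypothesis says that the even tempered distribution
$$D_h(k)=\sum_l\phi_l(k)\,\hat s_l(h^{-\top}k)$$
vanishes on all the functions $e^{-k\cdot\Gamma k/2}$. Differentiating with respect to $\Gamma$ at $\Gamma=I$, we see that it vanishes on $p(k)e^{-|k|^2/2}$ for every even polynomial $p$. For odd $p$ this is true by parity. The Hermite functions span a dense subspace of the Schwartz space, and so $D_h=0$ for every $h$.

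Consider the distribution $D(k,k')=\sum_l\phi_l(k)\hat s_l(k')$ on $(\R^d\setminus\{0\})^2$. Since $d\ge2$, the map $(k,h)\mapsto(k,h^{-\top}k)$ is a submersion of $(\R^d\setminus\{0\})\times\SL$ onto this set. We have shown that the pull-back of $D$ vanishes, hence $D=0$. Therefore, for every $k\ne0$, the distribution $\sum_l\phi_l(k)\hat s_l$ is supported at the origin. This means that
$$x\mapsto x_1x_2\sum_l\phi_l(k)w_l(x)$$
is a polynomial. It is divisible by $x_1x_2$ with a bounded quotient, so $(\phi_l(k))_l\in\mathcal{N}$.

It follows that $\sum_lb_l\phi_l(k)=0$ for all $k\ne0$. We conclude by the identity $\nu(f^l)=(2\pi)^{-d}\int\hat f\phi_l\,dk$.
\end{proof}

The next lemma shows that different pairs of beads decouple when $R$ is large.

\begin{lemma}\label{lemma_limit}
If $f\in C_c^\infty(\R^d)$ and $\int f\,dx=0$, then for every $g\in\SL$ and every $l$
$$\lim_{R\to\infty}(2\pi R^2)^{d/2}\,\E\,(L_gf^l)(\xi_R)=-\int w_l(gx)\,x\cdot\nabla f(x)\,dx.$$
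\end{lemma}
\begin{proof}
Put $x=\xi_Rv_l$ and $F_j(u)=w_j(gu)u$. By \eqref{frame},
\begin{equation}\label{three_terms}
(L_gf^l)(\xi_R)=g^{-1}g^{-\top}:\nabla^2f(x)-F_l(x)\cdot\nabla f(x)-\sum_{j\ne l}(v_j\cdot v_l)F_j(\xi_Rv_j)\cdot\nabla f(x).
\end{equation}
Given $q_0$, the density of $x$ multiplied by $(2\pi R^2)^{d/2}$ is $\exp(-|x-q_0v_l|^2/2R^2)$, which increases to $1$. Hence the first term contributes the integral of a derivative, which is zero, and the second term gives the stated limit.

Let $j\ne l$. Since $v_j$ and $v_l$ are not parallel, $v_j=\alpha v_l+\beta v$ with $\beta>0$ and $v$ a unit vector orthogonal to $v_l$. Then
$$\xi_Rv_j=p+\beta R\,\Xi v,\qquad p=\alpha x+\beta q_0v,$$
and $\Xi v$ is independent of $(q_0,x)$. We may therefore replace $F_j(\xi_Rv_j)$ by $m_R(p)$, where $m_R(u)=\E F_j(u+\beta R\,\Xi v)$.

The function $F_j$ is odd and $|F_j(u)|\le C|u|$. Thus $m_R(0)=0$ and, differentiating the Gaussian density, $|\nabla^im_R(u)|\le CR^{-i}(|u|+R)$ for $i=1,2$. So the matrices $D_R=\nabla m_R(0)$ are bounded, and for $R\ge1$
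$$|m_R(p)-D_Rp|\le C(1+|p|)^3/R.$$
Up to a constant factor and to an error tending to zero, the contribution of the $j$-th term of \eqref{three_terms} is therefore
$$\E\int D_R(\alpha x+\beta q_0v)\cdot\nabla f(x)\,dx=-\alpha\operatorname{tr}(D_R)\int f\,dx=0.$$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem_main}
For a molecule satisfying (H1) and (H2) the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\err_N(T,\varepsilon)=0$ for some $N$, $T$ and $\varepsilon$;
\item[(b)] the molecule is Hookean;
\item[(c)] the stress tensor admits an exact closure \eqref{closure}, with continuous $F$ and unique solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication from (b) to (c) is classical and is recalled in Subsection \ref{subsection_rouse}, while (c) implies (a) by Remark \ref{remark_ode}. Assume (a). By Theorem \ref{theorem_stiffness} the molecule has bounded stiffness. Let $b$ be orthogonal to $\mathcal{N}$ and put $w=\sum_lb_lw_l$. We shall prove that $w$ is constant. Then $b\in\mathcal{N}$, so $b=0$, and consequently $\mathcal{N}=\R^J$.

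Fix $g_0,\dots,g_N\in\SL$. Along a sequence $R\to\infty$ the unit vectors given by Proposition \ref{proposition_generators} converge to a unit vector $c$. By Lemmas \ref{lemma_fourier} and \ref{lemma_limit}, the bounded continuous function $u=\sum_ic_i\,w\circ g_i$ satisfies
$$\int u(x)\,x\cdot\nabla f(x)\,dx=0\qquad\text{for all }f\in C_c^\infty(\R^d)\text{ with }\int f\,dx=0.$$
Hence $\dv(ux)$ is a constant, which we write as $d\,u_0$. The equation $\dv((u-u_0)x)=0$ says that $u-u_0$ is homogeneous of degree $-d$. Being bounded, it vanishes. Thus any $N+1$ functions $w\circ g$ are linearly dependent modulo constants, and these functions span a finite dimensional space $\mathcal{W}$.

The group $\SL$ acts on $\mathcal{W}$ by $\pi(g)f=f\circ g^{-1}$, and this action preserves the supremum norm. It is continuous, because point evaluations span the dual of $\mathcal{W}$. For $i\ne j$ the elementary matrices $I+tE_{ij}$ with $t>0$ are conjugate to each other in $\SL$. So the operator norm of $\pi(I+tE_{ij})-\mathrm{id}$ does not depend on $t>0$, and letting $t\to0$ we find that it is zero. These matrices generate $\SL$, which is transitive on $\R^d\setminus\{0\}$. Therefore $w$ is constant.
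\end{proof}

\begin{remark}
The theorem also excludes systems \eqref{closure} which give the traceless part of the stress only for symmetric $\kappa$. For such $\kappa$ the field $\kappa(t)x$ solves the momentum equation without external force. Indeed, let $\kappa^s$ and $\kappa^a$ be the symmetric and antisymmetric parts of a general flow, and let $\dot O=\kappa^aO$ with $O(0)=I$. Then $O^\top q$ solves \eqref{sde} with the symmetric flow $O^\top\kappa^sO$. Adding $O$ to the state variables we obtain a closure for $\tau_{12}$ in all flows.
\end{remark}

\section{Rigid rods}\label{section_rods}

In this section we apply the rank condition to the Doi model \cite{DoiEdwards}. The orientation $p$ of a rod belongs to the unit sphere of $\R^d$, on which a matrix $\Omega$ induces the vector field $X_\Omega(p)=\Omega p-(p\cdot\Omega p)p$. With the rotational diffusivity normalized to one, the density solves
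\begin{equation}\label{doi}
\partial_t\psi=\Delta\psi-\dv(\psi X_\Omega),
\end{equation}
where
$$\Omega=\kappa^a+\beta\kappa^s+\alpha S(\psi),\qquad S(\psi)=\int\Big(pp^\top-\frac Id\Big)\psi\,dp.$$
Here $\beta\ne0$ is the shape factor and $\alpha\in\R$ is the strength of the Maier--Saupe potential. The initial datum is any fixed smooth even probability density, and the response is the order tensor $Y=S(\psi)$. Since $\kappa\mapsto\kappa^a+\beta\kappa^s$ is a linear automorphism of $\sld$, we may assume $\beta=1$.

We first remove the non-linearity by taking $\Omega$ as the input. Let $\mathcal{H}=L^2((0,2T);\sld)$, and let $\psi[\Omega]$ be the solution of the linear equation \eqref{doi} with prescribed $\Omega\in\mathcal{H}$.

\begin{lemma}\label{lemma_feedback}
The map $\Omega\mapsto\psi[\Omega]$ is real analytic from $\mathcal{H}$ to $C([0,2T];L^2)$. The map $\Omega\mapsto\kappa=\Omega-\alpha S(\psi[\Omega])$ is a real analytic diffeomorphism of $\mathcal{H}$, and both it and its inverse are causal.
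\end{lemma}
\begin{proof}
By the energy estimate, $\psi\mapsto(\partial_t\psi-\Delta\psi+\dv(\psi X_\Omega),\psi(0))$ is an isomorphism from $L^2H^1\cap H^1H^{-1}\subset C([0,2T];L^2)$ onto $L^2H^{-1}\times L^2$. It is a continuous affine function of $\Omega$, so its inverse is analytic. The derivative $\psi'$ in a direction $\omega\in\mathcal{H}$ satisfies
$$\frac{d}{dt}\|\psi'\|_2^2\le C|\Omega|^2\|\psi'\|_2^2+C|\omega|^2\|\psi\|_2^2.$$
Hence $|S(\psi'(t))|^2\le C\int_0^t|\omega|^2$, uniformly for $\Omega$ in bounded sets. Moreover $|S(\psi)|\le1$, because $\psi$ is a probability density. Picard iteration now shows that the Volterra equation $\Omega=\kappa+\alpha S(\psi[\Omega])$ and its linearization are uniquely and causally solvable. The inverse function theorem completes the proof.
\end{proof}

We shall use fast flows in the following form. If $\Omega=nD$ on an interval of length $1/n$, a rescaling of time turns \eqref{doi} into a transport equation with viscosity $1/n$. As $n\to\infty$, the solution at the end of the interval converges weakly to the image of the initial measure under $p\mapsto e^Dp/|e^Dp|$.

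\begin{theorem}\label{theorem_rods}
For the Doi model, $\err_N(T,\varepsilon)>0$ for all $N$, $T$ and $\varepsilon$.
\end{theorem}
\begin{proof}
Suppose that $\err_N(T,\varepsilon)=0$. By Corollary \ref{corollary_rank}, Lemma \ref{lemma_feedback} and density, \eqref{rank} holds for all square integrable flows and directions.

We first show that the differential of $\Omega\mapsto\psi[\Omega](T)$ has rank at most $N$ everywhere. By Lemma \ref{lemma_feedback} it is equivalent to prove this for the map $\kappa_-\mapsto\psi(T)$. Given $\kappa_-$ and $N+1$ directions, \eqref{rank} provides a non-trivial combination $\eta$ of them along which the derivatives of all tests vanish. Let $\psi'$ be the derivative of $\psi$ along $\eta$. The function $\varphi=\psi'(T)$ is even and has zero integral, and we have to prove that $\varphi=0$.

For every future flow we have $S(\psi')=0$ on $(T,2T)$, so the derivative of $\Omega$ also vanishes there. Hence $\psi'$ solves the linear equation \eqref{doi} on $(T,2T)$. As the future flow varies, the coefficient $\Omega$ of this equation is arbitrary. Fast flows then give
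$$\int\frac{e^Dp\,(e^Dp)^\top}{|e^Dp|^2}\,\varphi\,dp=0\qquad\text{for all }D\in\sld.$$
By homogeneity, $\int(u\cdot p)^2(p\cdot\Gamma p)^{-1}\varphi\,dp=0$ for every vector $u$ and every positive definite $\Gamma$. Taking $\Gamma=I-s\,uu^\top$ and expanding in $s$, we find that $\varphi$ is orthogonal to all the powers $(u\cdot p)^{2j}$. These span the even polynomials, so $\varphi=0$.

We now exhibit a point where the rank exceeds $N$. Let $\Pi_j$ be the projection on the spherical harmonics of degree $2j$, on which $-\Delta$ has the eigenvalue $\lambda_j=2j(2j+d-2)$. A fast and large uniaxial extension, applied at time zero, brings $\psi$ weakly close to the mean of two antipodal Dirac masses. All the projections $\Pi_j$ of this measure are non-zero. Letting $\Omega=0$ afterwards, we obtain an input for which
$$\psi(s)=\sum_je^{-\lambda_j(s-T/2)}\varphi_j\quad\text{for }s\ge T/2,\qquad \varphi_j=\Pi_j\varphi_j,\qquad \varphi_0,\dots,\varphi_N\ne0.$$

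Put $Bf=-\dv(fX_A)$. The derivative of $\psi(T)$ in a direction $\eta(s)A$ supported in $(T/2,T)$ is $\int\eta(s)e^{(T-s)\Delta}B\psi(s)\,ds$. The range of the differential is finite dimensional, hence closed, so it contains $e^{(T-s)\Delta}B\psi(s)$ for all $s\in(T/2,T)$. Regarding $\varphi_j$ as a homogeneous harmonic polynomial, we have
\begin{equation}\label{raising}
B\varphi_j=(2j+d)(p\cdot Ap)\varphi_j-Ap\cdot\nabla\varphi_j,
\end{equation}
and therefore $\Pi_iB\varphi_j=0$ unless $|i-j|\le1$. The image $\mathcal{R}$ of the range under $\Pi_0+\dots+\Pi_{N+1}$ thus contains
$$\sum_{i\le N+1}\ \sum_{|i-j|\le1}e^{(\lambda_i-\lambda_j)s}\,e^{\lambda_jT/2-\lambda_iT}\,\Pi_iB\varphi_j,\qquad T/2<s<T.$$
The exponents $\lambda_{j+1}-\lambda_j=8j+2d$ are positive and distinct, and the other exponents are not positive. By the linear independence of exponentials, $\mathcal{R}$ contains the mutually orthogonal vectors $\Pi_{j+1}B\varphi_j$ for $j=0,\dots,N$.

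By \eqref{raising}, such a vector vanishes only if $|p|^2$ divides $(p\cdot Ap)\varphi_j$. This is impossible, because $|p|^2$ is irreducible over $\R$ and divides no non-zero harmonic polynomial. Hence $\dim\mathcal{R}\ge N+1$, a contradiction.
\end{proof}

\begin{remark}
Rotational diffusion is essential here. Without it $\psi$ stays on a single orbit of $\SL$, which for isotropic initial data gives the exact closure studied in \cite{Montgomery}.
\end{remark}

\section{Examples}\label{section_examples}

\subsection{Hookean molecules}\label{subsection_rouse}

Suppose that the $w_l$ are constant. Let $u_1,\dots,u_K$ be orthonormal eigenvectors of the matrix $\sum_lw_lv_lv_l^\top$, with eigenvalues $\lambda_j$. By It\^o's formula the tensors $z_j=\E\,qu_j\otimes qu_j$ satisfy
$$\dot z_j=\kappa z_j+z_j\kappa^\top-2\lambda_jz_j+2I,\qquad \tau=\sum_{j=1}^K(\lambda_jz_j-I).$$
This is the multi-mode Oldroyd-B model. By Theorem \ref{theorem_main} it is the only constitutive law with finitely many state variables which is exact for a molecule in our class.

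\subsection{FENE and worm-like springs}

In our coordinates a FENE spring has
$$U_l(x)=-\frac b2\log\Big(1-\frac{|x|^2}{\rho_l^2}\Big),\qquad w_l(x)=\frac{b}{\rho_l^2-|x|^2},$$
so (H1) holds. If the springs connect all the beads, then $\Dc$ is bounded. Near the maximal length $|\nabla U_l|^2e^{-U_l}$ is of order $(\rho_l-|x|)^{b/2-2}$, so (H2) holds in the usual range $b>2$. By Theorems \ref{theorem_stiffness} and \ref{theorem_integral}, FENE dumbbells, chains, stars and rings with $b>2$ have neither a finite dimensional closure nor an integral constitutive equation of finite order.

The same conclusions hold for the worm-like spring, whose potential is a positive multiple of $(1-r)^{-1}-r+2r^2$ with $r=|x|/\rho_l$.

\subsection{Excluded volume}

Consider a connected network of Hookean springs with a Gaussian repulsion between the beads, as in \cite{Prakash}. Then
$$U_l(x)=\tfrac12h_l|x|^2+a_le^{-|x|^2/2r_l^2},\qquad w_l(x)=h_l-a_lr_l^{-2}e^{-|x|^2/2r_l^2},$$
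where $h_l>0$ for the pairs joined by a spring and $h_l=0$ for the others. Conditions (H1) and (H2) hold and the stiffness is bounded, so Theorem \ref{theorem_stiffness} gives no information. Theorem \ref{theorem_main} shows that a single non-zero $a_l$, however small, makes $\err_N(T,\varepsilon)$ positive for every $N$.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{proposition_basic}]
(i) The drift is locally Lipschitz in $\Dc$, so \eqref{sde} has a unique solution up to its lifetime. For $\kappa=0$ this is the symmetric diffusion associated with the closure of the form $\int|\nabla f|^2dM$ on $C_c^\infty(\Dc)$ (see \cite{Fukushima}). Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By (H1) the functions $\chi(U-n)\chi(|q|-n)$ have compact support in $\Dc$. They converge to $1$ in $L^2(M)$, and by (H2) their energies tend to zero. Hence $P_t1=1$ almost everywhere, and the process is stationary with infinite lifetime. A function of zero energy is constant because $\Dc$ is convex.

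Since $A$ is symmetric and traceless, It\^o's formula gives
\begin{equation}\label{ito}
dQ(q_t)=-\sigma(q_t)\,dt+\sqrt2\,Aq_t\cdot dW_t.
\end{equation}
By (H2) all the terms are square integrable, and \eqref{dynkin} follows. By (H1) the drift of $|q_t|^2$ is at most $C(1+|q_t|^2)$. Localization and Gronwall's lemma give the bound on $P_tQ$.

(ii) We first make a general observation. Suppose that under a flow $\kappa$ the solution is defined on $[0,2T]$, that $f(q_t)$ is square integrable, and that $\E^\kappa\exp(\delta\int_0^{2T}|q_s|^2ds)<\infty$ for some $\delta>0$. For a further flow $\omega$ put
$$X_\omega=\frac1{\sqrt2}\int_0^{2T}\omega q_s\cdot dW_s,\qquad [X_\omega]=\frac12\int_0^{2T}|\omega q_s|^2ds.$$
For small $\|\omega\|$ Novikov's condition holds. By Girsanov's theorem the solution for $\kappa+\omega$ is defined on $[0,2T]$, and
$$\E^{\kappa+\omega}f(q_t)=\E^\kappa\big(e^{X_\omega-[X_\omega]/2}f(q_t)\big).$$
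We have $\E^\kappa e^{aX_\omega}\le(\E^\kappa e^{2a^2[X_\omega]})^{1/2}$ for real $a$, so the density is square integrable for small $\|\omega\|$. For $\omega=\sum_ia_i\omega_i$ with small complex $a_i$, the same inequality gives a square integrable majorant. The right hand side is therefore holomorphic near $a=0$, and its derivative at $0$ in the direction $\omega$ is $\E^\kappa(X_\omega f(q_t))$.

For $\kappa=0$ the assumptions follow from stationarity, (H2) and Jensen's inequality. If $\omega=\eta A$, then \eqref{ito} gives $X_\omega=\frac12\int\big(\eta\,\sigma(q_s)-\dot\eta\,Q(q_s)\big)ds$. Thus
$$\E(X_\omega f(q_t))=\frac12\int\Big(\eta(s)\langle\sigma,P_{t-s}f\rangle-\dot\eta(s)\langle Q,P_{t-s}f\rangle\Big)ds.$$
By \eqref{dynkin} we have $\frac{d}{ds}\langle Q,P_{t-s}f\rangle=\langle\sigma,P_{t-s}f\rangle$. An integration by parts gives \eqref{response}, which is the classical Green--Kubo formula.

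(iii) If $\Dc$ is bounded, then $[X_\omega]$ is bounded. The previous argument at $\kappa=0$ then applies without any smallness condition.

(iv) The noise is additive, and the drift is locally Lipschitz and bounded by $C|q|$. Gronwall's lemma gives \eqref{gronwall} and the continuous dependence of the paths on $q_0$ and $\kappa$. Since $|\sigma(q)|\le C|q|^2$, the continuity of $\tau_{12}(t)$ follows by dominated convergence. By \eqref{gronwall} and (H2) the variable $\sup_t|q_t|$ has Gaussian tails, so the observation made in (ii) applies at every $\kappa$.
\end{proof}

\end{document}
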